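\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}

\title{Equally spaced parabolas and the minimal distance problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short explicit proof of a theorem of Logunov and Zakharov: one can choose $n$ points in the unit square, and a line through each, so that every point is at distance at least $cn^{\gamma-1}$ from the lines of the other points, where $c,\gamma>0$ are absolute constants. The proof amounts to squaring a sum of three fractions. A variant based on Pythagoras' theorem recovers the sharp range $\gamma<1/3$, due to Pohoata, without number fields.
\end{abstract}

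\maketitle

\section{Introduction}

Cohen, Pohoata and Zakharov \cite{CPZ} posed the following question, now known as the minimal distance problem. Suppose that we choose $n$ points $p_i\in[0,1]^2$ and draw a line $\ell_i$ through each $p_i$. How large can $\delta=\min_{i\neq j}d(p_i,\ell_j)$ be? Equally spaced parallel lines achieve $\delta\ge 1/n$, while $\delta\lesssim n^{-1/2}$ always holds because two of the points are that close to each other. It is proved in \cite{CPZ} that in fact $\delta\le n^{-2/3+o(1)}$. This has a consequence for Heilbronn's triangle problem: any $n$ points in the unit square span a triangle of area at most $n^{-7/6+o(1)}$.

Logunov and Zakharov \cite{LZ} were the first to beat parallel lines by a power of $n$. They gained a logarithm with a random configuration and then iterated that configuration in a self-affine way. Hunter, Pohoata, Verstra\"ete and Zhang \cite{HPVZ} found a shorter route, building on a finite field construction of Sz\H{o}nyi \cite{Sz}. They use tangent lines to parabolas $y=x^2+a$, where $a$ runs over a set of integers with no square differences. Ruzsa's construction of such sets \cite{Ru}, by digit expansions and quadratic residues, and its refinements then give $\delta\gtrsim n^{-0.811}$. Finally, Pohoata \cite{Po} reached the sharp exponent $2/3$ by letting $a$ run over algebraic integers of trace zero in a totally real field of large degree.

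In this note we observe that sets without square differences are not needed. The parabolas can be equally spaced, provided that the points of tangency are well chosen. This gives a proof of the main theorem of \cite{LZ} in which the configuration is written down by a formula and verified by one congruence.

\begin{theorem}\label{thm:main}
Let $\gamma=1/13$. There is a constant $c>0$ with the following property. For each $n\ge2$ one can find $n$ points $p_i\in[0,1]^2$ and $n$ lines $\ell_i\ni p_i$ satisfying $d(p_i,\ell_j)\ge cn^{\gamma-1}$ whenever $i\ne j$.
\end{theorem}

The value $1/13$ is smaller than those in \cite{HPVZ,Po}, and is simply what the shortest calculation gives. With another choice of the points of tangency, hardly longer to describe, we obtain an elementary proof of Pohoata's theorem as well.

\begin{theorem}\label{thm:sharp}
The statement of Theorem \ref{thm:main} holds for every $\gamma<1/3$, with $c$ depending on $\gamma$.
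\end{theorem}

Both theorems are proved in the next section, and the proofs use no outside results. The first step, common to both, is the tangent line computation of \cite{HPVZ}. It leaves us with the task of finding a large set $X\subset[0,1]$ and an integer $K$ such that $K(x-x')^2$ is far from $\Z$ for distinct $x,x'\in X$. In the second step we arrange that, modulo $1$, this quantity is a small positive definite quadratic form. The idea of ruling out square differences by positive definiteness comes from \cite{Po}, where the form is $\operatorname{Tr}(z^2)$. Encoding several small coordinates in one number in order to exploit convexity goes back to Behrend \cite{Be}, and a related device appears in S\'ark\"ozy's work on distances near integers \cite{Sa}. What we add is the passage to equally spaced parabolas and the two choices of $X$.

\section{Proof}

We write $\|t\|$ for the distance from $t\in\R$ to the nearest integer. A family of pairs $(p_i,\ell_i)$ with $p_i\in\ell_i\cap[0,1]^2$ is called \emph{$\delta$-separated} if $d(p_i,\ell_j)\ge\delta$ for all $i\ne j$. This property passes to subfamilies, so it is enough to construct at least $n$ pairs. Theorem \ref{thm:main} is a combination of two lemmas.

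\begin{lemma}\label{lem:parabola}
Let $K\in\N$ and $\eta\in(0,1]$. Let $X\subset[0,1]$ be a finite set such that $\|K(x-x')^2\|\ge\eta$ for all distinct $x,x'\in X$. Then there is an $\frac{\eta}{3K}$-separated family of $K|X|$ pairs.
\end{lemma}

\begin{lemma}\label{lem:fractions}
Let $m\in\N$, $q=10m^2$ and $K=(q-1)q(q+1)(2q^2-1)$. Then there is a set $X\subset[0,1]$ of size $m^3$ such that $\|K(x-x')^2\|\ge 1/q$ for all distinct $x,x'\in X$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply the lemmas with $m=\lceil n^{1/13}\rceil\le 2n^{1/13}$ and $\eta=1/q$. Since $q^5\le K\le 2q^5$, we get $Km^3\ge m^{13}\ge n$ pairs with separation
\[
\frac1{3qK}\ge\frac1{6q^6}=\frac{m^{-12}}{6\cdot10^6}\ge cn^{-12/13}.\qedhere
\]
\end{proof}

We turn to the proofs of the lemmas.

\begin{proof}[Proof of Lemma \ref{lem:parabola}]
For $x\in X$ and $k\in\{1,\ldots,K\}$ put
\[
p_{x,k}=\Big(x,\ \frac{x^2}2+\frac k{2K}\Big)\in[0,1]^2,
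\]
and let $\ell_{x,k}$ be the line of slope $x$ through this point. The vertical distance from $p_{x,k}$ to $\ell_{x',k'}$ is
\[
\Big|\frac{x^2-x'^2}2+\frac{k-k'}{2K}-x'(x-x')\Big|=\frac{|K(x-x')^2+k-k'|}{2K}.
\]
The numerator on the right is at least $\eta$ if $x\neq x'$, and at least $1$ if $x=x'$ and $k\ne k'$. All slopes lie in $[0,1]$, so the Euclidean distance is at least $\eta/(2\sqrt2K)\ge\eta/(3K)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fractions}]
Take
\[
X=\Big\{\frac{a_1}{q-1}+\frac{a_2}{q}+\frac{a_3}{q+1}:\ a_1,a_2,a_3\in\{0,\ldots,m-1\}\Big\}\subset[0,1].
\]
Let $x,x'$ come from two different triples, and let $(b_1,b_2,b_3)\ne0$ be the difference of these triples. Expand
\[
K(x-x')^2=K\Big(\frac{b_1}{q-1}+\frac{b_2}{q}+\frac{b_3}{q+1}\Big)^2.
\]
The cross terms are integers, because $(q-1)q(q+1)$ divides $K$. For the remaining terms, substituting $q\equiv1,0,-1$ in turn gives
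\[
\frac K{q-1}\equiv2\pmod{q-1},\qquad \frac Kq\equiv1\pmod q,\qquad \frac K{q+1}\equiv2\pmod{q+1}.
\]
Therefore
\[
K(x-x')^2\equiv\frac{2b_1^2}{q-1}+\frac{b_2^2}{q}+\frac{2b_3^2}{q+1}\pmod 1.
\]
The right-hand side is at least $1/q$ and at most $5(m-1)^2/(q-1)\le1/2$. Hence $\|K(x-x')^2\|\ge1/q$. In particular $x\ne x'$, so $|X|=m^3$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. For the sharp exponent we need a set $X$ of size comparable to $\sqrt K$, and we use the next lemma in place of Lemma \ref{lem:fractions}.

\begin{lemma}\label{lem:cylinder}
For each $r\in\N$ there is $c_r\in(0,1)$ such that the following holds. Let $m\in\N$ and $K=m^{2r}$. Then there is a finite set $X\subset[0,1]$ of size at least $c_rm^r$ such that $\|K(x-x')^2\|\ge(m+1)^{-2}$ for all distinct $x,x'\in X$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Fix $r$ with $\frac2{3r}\le\frac13-\gamma$ and let $m=\lceil(n/c_r)^{1/(3r)}\rceil$. Lemmas \ref{lem:parabola} and \ref{lem:cylinder} give at least $c_rm^{3r}\ge n$ pairs with separation
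\[
\frac1{3(m+1)^2m^{2r}}\ge\frac{m^{-2r-2}}{12}\ge cn^{-\frac23-\frac2{3r}}\ge cn^{\gamma-1},
\]
where $c>0$ depends only on $r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cylinder}]
Let $T\subset\R^{r+1}$ be a solid right cylinder of height $m^r$, with axis parallel to $v=(1,m,\ldots,m^r)$, whose base is an $r$-dimensional ball of diameter $1/2$. Let $c_r$ be the volume of this ball. The average of $|(T+s)\cap\Z^{r+1}|$ over $s\in[0,1)^{r+1}$ is the volume of $T$ (this is Blichfeldt's argument \cite{Bl}). So after a translation we may assume that $T$ contains at least $c_rm^r$ integer points. Let $X\subset[0,1]$ consist of their heights above the base, divided by $m^r$.

Let $x,x'$ come from two different integer points of $T$. Let $z=(z_0,\ldots,z_r)$ be the difference of these points and let $w$ be the component of $z$ orthogonal to $v$. Then $|w|\le1/2$, and by Pythagoras' theorem
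\[
K(x-x')^2+|w|^2=|z|^2\in\Z.
\]
Hence $\|K(x-x')^2\|=|w|^2$. Since $|v|$ exceeds the height of $T$, the nonzero vector $z$ is not equal to $z_0v$, so $z_i\ne mz_{i-1}$ for some $i\in\{1,\ldots,r\}$. As $z-w$ is parallel to $v$, we obtain
\[
1\le|z_i-mz_{i-1}|=|w_i-mw_{i-1}|\le(m+1)|w|.
\]
Thus $\|K(x-x')^2\|\ge(m+1)^{-2}$. In particular $x\neq x'$, so $|X|\ge c_rm^r$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Be} F.~A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 331--332.

\bibitem{Bl} H.~F. Blichfeldt, \emph{A new principle in the geometry of numbers, with some applications}, Trans. Amer. Math. Soc. \textbf{15} (1914), 227--235.

\bibitem{CPZ} A. Cohen, C. Pohoata and D. Zakharov, \emph{Lower bounds for incidences}, Invent. Math. \textbf{240} (2025), 1045--1118.

\bibitem{HPVZ} Z. Hunter, C. Pohoata, J. Verstra\"ete and S. Zhang, \emph{Large point-line matchings and small Nikodym sets}, arXiv:2601.19879 (2026).

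\bibitem{LZ} A. Logunov and D. Zakharov, \emph{A fractal-like configuration of point-line pairs for the minimal distance problem}, arXiv preprint (November 2025).

\bibitem{Po} C. Pohoata, \emph{The sharp exponent for the minimal distance problem}, arXiv:2607.20422 (2026).

\bibitem{Ru} I.~Z. Ruzsa, \emph{Difference sets without squares}, Period. Math. Hungar. \textbf{15} (1984), 205--209.

\bibitem{Sa} A. S\'ark\"ozy, \emph{On distances near integers, I, II}, Studia Sci. Math. Hungar. \textbf{11} (1976), 37--50, 105--111.

\bibitem{Sz} T. Sz\H{o}nyi, \emph{Note on the existence of large minimal blocking sets in Galois planes}, Combinatorica \textbf{12} (1992), 227--235.

\end{thebibliography}

\end{document}
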